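# Optimal Robustness Certificates and Generalization Bounds in Quantum Reinforcement Learning via Bandwidth Regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum reinforcement learning often uses a parametrized circuit as its policy, and penalizing a Lipschitz bound of the circuit has been observed to improve robustness and generalization. We replace that bound by the bandwidth $\kappa_*$ of the encoding and determine what it guarantees in closed loop. If an adaptive adversary perturbs each of $T$ observations by at most $\epsilon$, the nominal and attacked return distributions have Bhattacharyya coefficient at least $\cos^T(\kappa_*\epsilon)$. Conversely, every finitely supported pair above this threshold occurs. This gives an optimal certificate for the expected return, which can also serve as a training objective. The certified loss is at most $\sqrt T\kappa_*\epsilon$, whereas a Lipschitz bound alone cannot certify a loss below order $T\epsilon$. We also prove a generalization bound that is independent of the number of qubits and gates and, for fixed state dimension, is optimal up to logarithmic factors. All results are analytical.

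## 1 Introduction

Quantum machine learning studies models that are evaluated on quantum hardware (Biamonte et al. 2017). In quantum reinforcement learning (QRL), a parametrized quantum circuit (PQC) typically encodes the observed state, and a measurement selects the action. Such policies are trained with quantum policy gradients (Jerbi et al. 2021; Meyer et al. 2023).

A deployed policy must cope with corrupted observations and unfamiliar initial conditions. Meyer et al. (2024) addressed both with the RegQPG algorithm, which builds on the Lipschitz bound of Berberich et al. (2023, 2025). Their guarantee concerns a single action distribution, and their evidence about the return is numerical. They leave less conservative conditions and safety guarantees to future work.

Classical reinforcement learning offers two main kinds of return certificates. The first adds up total variation distances along an episode (Zhang et al. 2020; Andam et al. 2026), which costs a factor of the horizon. The second injects noise into the observations and certifies the smoothed agent (Kumar et al. 2022; Wu et al. 2022; Mu et al. 2024; Li et al. 2026). Generalization bounds for PQCs, in turn, depend on the number of gates (Caro et al. 2022; Ryu et al. 2026), on a fixed frequency set (Caro et al. 2021), or on the geometry of the trained parameters (Xu et al. 2026).

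Our contributions are as follows. Section 2 introduces the bandwidth and a training objective based on it, and Section 3 fixes the attack model. Section 4 contains the main result, a characterization of the return distributions that an adversary can produce (Theorems 1 and 2). It needs no injected noise and no assumption on the dynamics. It also improves on policy smoothing for PQC policies when the smoothing noise is weak. Section 5 gives nearly matching upper and lower generalization bounds (Theorem 3) and a certified curriculum step. Section 6 discusses limitations.

**Table 1.** Guarantees for returns in $[0,1]$, horizon $T$, $A$ actions and state dimension $n$. The losses in the middle column follow from the bound $L_\Theta$ of Meyer et al. (2024) by coupling (Section 3).

| Quantity | From $L_\Theta$ | This paper |
|---|---|---|
| Lipschitz bound of the policy | $L_\Theta$ | $2\kappa_*\le L_\Theta/A$ |
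| Loss if $\lVert\varepsilon_t\rVert\le\epsilon$ for all $t$ | $TL_\Theta\epsilon/2$ | $\sqrt T\,\kappa_*\epsilon$ |
| Loss if $\sum_t\lVert\varepsilon_t\rVert^2\le B^2$ | $\sqrt T L_\Theta B/2$ | $\kappa_*B$ |
| Loss under noise $\mathcal N(0,\sigma^2I)$ | $T\sqrt n\,L_\Theta\sigma/2$ | $T(L_\Theta\sigma/2A)^2$ |

## 2 Regularized QRL Training

Let $s\in\mathbb R^n$ be the state and $\mathcal A$ a set of $A\ge2$ actions. We consider policies

$$\pi_\Theta(a|s)=\langle\psi(s)|\mathcal P_a|\psi(s)\rangle,\qquad |\psi(s)\rangle=V_Ne^{-i\omega_N^\top s\,H_N}\cdots V_1e^{-i\omega_1^\top s\,H_1}V_0|0\rangle. \tag{1}$$

The $\mathcal P_a$ are orthogonal projectors summing to the identity, and the $H_j$ are Hermitian. The unitaries $V_j$ do not depend on $s$. They contain the entangling gates and the variational parameters $\nu$. The dimension of the Hilbert space is finite but arbitrary.

For nonzero projectors, the Lipschitz bound of Meyer et al. (2024) is

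$$L_\Theta=2A\sum_j\|\omega_j\|\,\|H_j\|,$$

and RegQPG penalizes $\sum_j\|\omega_j\|^2\|H_j\|^2$. Vector norms are Euclidean unless indicated otherwise.

Let $\Delta_j\le\|H_j\|$ be half the difference between the largest and smallest eigenvalues of $H_j$. Define the *bandwidth* in direction $u$, and its maximum, by

$$\kappa(u)=\sum_j\Delta_j|\omega_j^\top u|,\qquad \kappa_*=\max_{\|u\|=1}\kappa(u).$$

We compare distributions through the Bhattacharyya coefficient $\mathrm{BC}(p,q)=\sum_a\sqrt{p(a)q(a)}$ and the angle $\angle(p,q)=\arccos\mathrm{BC}(p,q)$. The coefficient is concave in each argument and cannot decrease when both distributions are passed through the same map. We also use the Fubini–Study metric $g(s)$, defined by $u^\top g(s)u=\|\partial_u\psi\|^2-|\langle\psi|\partial_u\psi\rangle|^2$.

The bound by $\kappa(u)$ in the next lemma is the sequential speed limit of quantum metrology (Giovannetti et al. 2006; Boixo et al. 2007). The derivative bound is of Bernstein type; see Barthe and Pérez-Salinas (2023) for related spectral estimates.

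**Lemma 1.** *For all $s,u\in\mathbb R^n$, all $E\subseteq\mathcal A$ and all $k\ge1$,*

$$\angle\big(\pi_\Theta(\cdot|s),\pi_\Theta(\cdot|s+u)\big)\le\min\Big\{\kappa(u),\ \sqrt{u^\top g(s)u}+\kappa(u)^2\Big\}, \tag{2}$$

$$\Big|\frac{d^k}{dx^k}\pi_\Theta(E|s+xu)\Big|\le\tfrac12\big(2\kappa(u)\big)^k. \tag{3}$$

*Proof.* Shifting $H_j$ by a multiple of the identity changes only a global phase, so assume $\|H_j\|=\Delta_j$. Write $\psi_x=\psi(s+xu)$ and $\kappa=\kappa(u)$. The Leibniz rule and the multinomial theorem give $\|\psi_x^{(k)}\|\le\kappa^k$.

We have $\pi_\Theta(E|s+xu)-\frac12=\langle\psi_x|O|\psi_x\rangle$, where $O=\sum_{a\in E}\mathcal P_a-\frac12$ has norm $\frac12$. Applying the Leibniz rule again gives (3).

For any real $\alpha$, the curve $\chi_x=e^{-i\alpha x}\psi_x$ lies on the unit sphere, and

$$\mathrm{Re}\langle\chi_0|\chi_1\rangle\le\sum_a\|\mathcal P_a\psi_0\|\,\|\mathcal P_a\psi_1\|=\mathrm{BC}\big(\pi_\Theta(\cdot|s),\pi_\Theta(\cdot|s+u)\big).$$

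Hence the angle in (2) is at most the length of $\chi$ on $[0,1]$. For $\alpha=0$, that length is at most $\kappa$.

Now choose $i\alpha=\langle\psi_0|\psi_0'\rangle$, so that $|\alpha|\le\kappa$. The speed of $\chi$ is the norm of $\psi_x'-i\alpha\psi_x$. At $x=0$ this norm is $\sqrt{u^\top g(s)u}$, and the derivative of the vector has norm at most $2\kappa^2$. Integrating gives the second bound. ∎

Taking $k=1$ in (3) shows that the policy is Lipschitz in the $\ell_1$ norm with constant $2\kappa_*\le L_\Theta/A$. The larger gain comes from (2), because over many steps angles accumulate in squares.

Let $G\in[0,1]$ be the normalized return of an episode of length $T$, and let $\epsilon$ be the perturbation size to be tolerated, with $\kappa_*\epsilon<\pi/2$. We propose to maximize

$$J_{\rm cert}(\Theta,b)=\frac{\cos^{2T}(\kappa_*\epsilon)}{\mathbb E_\Theta[(G+b)^{-1}]}-b,\qquad b>0. \tag{4}$$

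Section 4 shows that (4) is a lower bound on the attacked return and that its supremum over $b$ is optimal. With $w=(G+b)^{-1}$, the policy gradient theorem gives

$$\nabla_\Theta\log(J_{\rm cert}+b)=-\frac{\mathbb E_\Theta\big[w\sum_t\nabla_\Theta\log\pi_\Theta(a_t|s_t)\big]}{\mathbb E_\Theta[w]}-2T\epsilon\tan(\kappa_*\epsilon)\,\nabla_\Theta\kappa_*,$$

with a subgradient where $\kappa_*$ is not differentiable. This needs only unattacked episodes and the circuit evaluations of an ordinary policy gradient. Training for a certificate was previously proposed for smoothed classical agents (Wang et al. 2025).

Since $2T\log\cos(\kappa_*\epsilon)\approx-T\epsilon^2\kappa_*^2$ for small $\kappa_*\epsilon$, the objective contains a quadratic penalty whose weight is set by the task. The RegQPG penalty cannot play this role uniformly in depth. Splitting every gate into $r$ copies with weight $\omega_j/r$ divides that penalty by $r$, while the policy and $\kappa_*$ stay the same.

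## 3 Circuit and Attack Setup

**Circuit.** In the two-action ansatz of Meyer et al. (2024), each encoding gate is a Pauli rotation by an angle $\omega_{l,i,k}s_i$. With $\kappa_i=\frac12\sum_{l,k}|\omega_{l,i,k}|$,

$$\kappa(u)=\sum_i\kappa_i|u_i|,\qquad\kappa_*=\Big(\sum_i\kappa_i^2\Big)^{1/2},\qquad L_\Theta=4\sum_i\kappa_i. \tag{5}$$

For other circuits, any upper bound on $\kappa_*$ may be used in the certificates.

**Environment.** The history $\tau_t$ contains everything that precedes the action $a_t$, including $s_t$, hidden variables and the adversary's random coins. The law of $\tau_0$ and the kernels that extend $(\tau_t,a_t)$ to $\tau_{t+1}$ are arbitrary. The return $G\in[0,1]$ is a function of $\tau_T$. It may also be the indicator of a failure-free episode.

**Adversary.** The adversary chooses $\varepsilon_t$ as a measurable function of $\tau_t$, and the agent samples from $\pi_\Theta(\cdot|s_t+\varepsilon_t)$. The perturbation affects the environment only through this action. We write $P,\mathbb E,J$ for the law of $G$, the expectation and the mean return without attack, and $Q,\tilde{\mathbb E},\tilde J$ under attack.

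We consider two budgets, each imposed along every history and each with an associated constant $c$.

- **Amplitude.** At most $k\le T$ steps are perturbed, each with $\|\varepsilon_t\|\le\epsilon$, where $\kappa_*\epsilon<\pi/2$. Set $c=\cos^k(\kappa_*\epsilon)$.
- **Energy.** $\sum_t\|\varepsilon_t\|^2\le B^2$, where $\kappa_*B<\pi/2$. Set $c=\cos(\kappa_*B)$.

**Baseline.** Suppose two agents' action distributions always differ by at most $x\le1$ in total variation. Coupling them step by step shows that

$$\text{their mean returns differ by at most }1-(1-x)^T\le Tx. \tag{6}$$

An $\ell_1$ Lipschitz bound $L$ gives $x=L\epsilon/2$, and that bound alone yields nothing better. To see this, take the classical policy that plays action 1 with probability $\min\{1,L|s|/2\}$. Let the environment stay at $s=0$ and pay 1 if action 1 is never played. Then $J=1$, and the constant perturbation $\epsilon$ gives $\tilde J=(1-L\epsilon/2)^T$.

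## 4 Robustness of QRL Policies

### 4.1 Certified Return

The next theorem combines (2) with adaptive composition of the Rényi divergence of order $1/2$ (compare Feldman and Zrnic 2021) and a variational inequality for fidelity (Alberti 1983). Fidelity was used to certify single quantum predictions by Weber et al. (2021). Hellinger distance, which is equivalent to $\mathrm{BC}$, was used for distribution shift by Weber et al. (2022) and for the horizon dependence of imitation learning by Foster et al. (2024).

**Theorem 1.** *Consider any policy (1), environment and adversary.*

*(a) If $\theta_t(\tau_t)<\pi/2$ bounds the angle between $\pi_\Theta(\cdot|s_t)$ and $\pi_\Theta(\cdot|s_t+\varepsilon_t)$, then for all $b>0$,*

$$\tilde J\ge\Big(\mathbb E\Big[(G+b)^{-1}\prod_{t<T}\cos^{-2}\theta_t\Big]\Big)^{-1}-b. \tag{7}$$

*(b) Under either budget, $\mathrm{BC}(P,Q)\ge c$, and*

$$\tilde J\ge R_c(P):=\sup_{b>0}\Big\{\frac{c^2}{\mathbb E[(G+b)^{-1}]}-b\Big\}, \tag{8}$$

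$$\big|\arcsin\sqrt{\tilde J}-\arcsin\sqrt J\big|\le\arccos c. \tag{9}$$

*Proof.* Let $p_t=\pi_\Theta(\cdot|s_t)$ and $q_t=\pi_\Theta(\cdot|s_t+\varepsilon_t)$. Let $\mu_t$ be the measure on histories $\tau_t$ obtained by running the environment and giving every action weight one. With respect to $\mu_T$, the nominal and attacked episodes have densities $\bar p=\prod_tp_t(a_t)$ and $\bar q=\prod_tq_t(a_t)$. Define

$$I_t=\int\prod_{i<t}\frac{\sqrt{p_i(a_i)q_i(a_i)}}{\cos\theta_i}\,d\mu_t.$$

In $I_{t+1}$, integrate out the last transition and sum over $a_t$. This multiplies the integrand of $I_t$ by $\mathrm{BC}(p_t,q_t)/\cos\theta_t\ge1$. Hence $I_T\ge I_0=1$. The Cauchy–Schwarz inequality gives

$$1\le I_T^2\le\tilde{\mathbb E}[G+b]\;\mathbb E\Big[(G+b)^{-1}\prod_t\cos^{-2}\theta_t\Big],$$

which is (7).

For (b), Lemma 1 allows $\theta_t=\kappa_*\|\varepsilon_t\|$. We claim that $\prod_t\cos\theta_t\ge c$ along every history. This is immediate for the amplitude budget. For the energy budget, it follows from

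$$\prod_t\cos x_t\ge\cos\Big(\sum_tx_t^2\Big)^{1/2}\qquad\text{for }\sum_tx_t^2<\frac{\pi^2}4. \tag{10}$$

To prove (10), apply $\prod_t(1-y_t)\ge1-\sum_ty_t$ to each factor of Euler's product $\cos x=\prod_{j\ge1}\big(1-4x^2/((2j-1)^2\pi^2)\big)$.

The claim turns (7) into (8). It also gives $\int\sqrt{\bar p\bar q}\,d\mu_T\ge cI_T\ge c$, and hence $\mathrm{BC}(P,Q)\ge c$. Finally, Cauchy–Schwarz with the weights $G$ and $1-G$ gives

$$\sqrt{J\tilde J}+\sqrt{(1-J)(1-\tilde J)}\ge\int\sqrt{\bar p\bar q}\,d\mu_T\ge c.$$

The left side is the cosine of the difference in (9). ∎

Since $\sin^2$ is 1-Lipschitz, (9) and (10) imply

$$|\tilde J-J|\le\sqrt k\,\kappa_*\epsilon\qquad\text{and}\qquad|\tilde J-J|\le\kappa_*B$$

for the two budgets. These bounds are trivially true when their right sides exceed one.

For an infinite discounted horizon with rewards in $[0,1]$, apply the first bound to each reward separately. By Jensen's inequality, the unnormalized loss is at most

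$$\sum_{t\ge0}\gamma^t\sqrt{t+1}\,\kappa_*\epsilon\le\kappa_*\epsilon\,(1-\gamma)^{-3/2}.$$

Inserting a Lipschitz constant into the total variation bounds of Zhang et al. (2020) or Andam et al. (2026) gives $(1-\gamma)^{-2}$ instead.

As an example, take the CartPole dimensions $T=200$ and $n=4$, with equal $\kappa_i$ in (5), so that $L_\Theta=8\kappa_*$. Suppose $J=1$ and we require $\tilde J\ge0.9$.

- The baseline (6) needs $(1-4\kappa_*\epsilon)^{200}\ge0.9$, so $\kappa_*\epsilon\lesssim1.3\cdot10^{-4}$.
- Theorem 1 needs $\cos^{400}(\kappa_*\epsilon)\ge0.9$, so $\kappa_*\epsilon\lesssim2.3\cdot10^{-2}$.

The certified radius is about 170 times larger for the same policy.

Part (a) can do better still. If all $\|\varepsilon_t\|\le\epsilon$, Lemma 1 permits

$$\theta_t=\min\big\{\kappa_*\epsilon,\ \epsilon\|g(s_t)\|^{1/2}+\kappa_*^2\epsilon^2\big\}.$$

The resulting certificate depends on the variational parameters and on the visited states. It can still be estimated from unattacked episodes.

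### 4.2 Optimality of the Certificate

We now show that $\mathrm{BC}(P,Q)\ge c$ is essentially the only constraint on the two return distributions. The key step is to split a pair of distributions into a sequence of pairs that are each close. This is related to the optimality of adaptive local measurements for discriminating two pure states (Acín et al. 2005), and to the decomposition of measurements into weak ones (Oreshkov and Brun 2005). Here we need to reproduce both outcome distributions exactly.

**Lemma 2.** *Let $P,Q$ be distributions on a finite set $Y$ with $\mathrm{BC}(P,Q)\ge c_1c_2$, where $c_1,c_2\in(0,1]$. Then there are distributions $p,q$ and $P^z,Q^z$ $(z\in Y)$ on $Y$ such that*

$$P=\sum_zp(z)P^z,\qquad Q=\sum_zq(z)Q^z,\qquad\mathrm{BC}(p,q)\ge c_1,\qquad\mathrm{BC}(P^z,Q^z)\ge c_2.$$

*Proof.* Let $\beta=\mathrm{BC}(P,Q)$. If $\beta\ge c_2$, take $p=q$, $P^z=P$ and $Q^z=Q$. So assume $\beta<c_2$.

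If $P(z)Q(z)=0$, set $\lambda_z=0$ and $P^z=Q^z=\delta_z$. Otherwise, for $\lambda_z\ge0$, set

$$P^z=\frac{P(z)\delta_z+\lambda_zP}{P(z)+\lambda_z},\qquad Q^z=\frac{Q(z)\delta_z+\lambda_zQ}{Q(z)+\lambda_z}.$$

Then

$$\mathrm{BC}(P^z,Q^z)=\frac{\sqrt{P(z)Q(z)}+\lambda_z\beta}{\sqrt{(P(z)+\lambda_z)(Q(z)+\lambda_z)}}.$$

This equals 1 at $\lambda_z=0$ and tends to $\beta$ as $\lambda_z\to\infty$. Choose $\lambda_z$ so that it equals $c_2$.

Let $Z=1+\sum_z\lambda_z$, $p(z)=(P(z)+\lambda_z)/Z$ and $q(z)=(Q(z)+\lambda_z)/Z$. Summing over $z$ verifies both mixture identities. Moreover, for every $z$,

$$c_2\sqrt{p(z)q(z)}=\big(\sqrt{P(z)Q(z)}+\lambda_z\beta\big)/Z,$$

where both sides vanish if $P(z)Q(z)=0$. Summing gives $c_2\,\mathrm{BC}(p,q)=\beta\ge c_1c_2$. ∎

**Theorem 2.** *Fix $1\le k\le T$ and $\kappa,\epsilon>0$ with $\kappa\epsilon<\pi/2$, and let $c=\cos^k(\kappa\epsilon)$. Let $P,Q$ be distributions on a finite set $Y\subset[0,1]$ with $|Y|\ge2$. In each of the following cases there are a policy (1), a Markov decision process and an adversary within the amplitude budget whose nominal and attacked return laws are $P$ and $Q$.*

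*(a) $|Y|=2$ and $\mathrm{BC}(P,Q)\ge c$. The policy has two actions and may use any prescribed encoding $(\omega_j,H_j)_j$ with $\kappa_*=\kappa$.*

*(b) $\mathrm{BC}(P,Q)>c$. The policy has $|Y|$ actions, state dimension two and $\kappa_*\le\kappa$.*

*The same holds for the energy budget, by taking $k=1$ and $\epsilon=B$.*

*Proof.* In case (a), let $\kappa'=\kappa$. In case (b), choose $0<\kappa'<\kappa$ with $\cos^k(\kappa'\epsilon)\le\mathrm{BC}(P,Q)$. Put $\theta=\kappa'\epsilon$.

*The environment.* Build a $|Y|$-ary tree of depth $k$ with $(P,Q)$ at its root. At depth $t<k$, split the current pair by Lemma 2 with $c_1=\cos\theta$ and $c_2=\cos^{k-t-1}\theta$. Number the inner nodes $j=0,\dots,W-1$. Each of them carries a pair $(p_j,q_j)$ with $\angle(p_j,q_j)\le\theta$. At each leaf the two distributions have coefficient 1 and therefore coincide.

Identify the actions with $Y$. Action $z$ moves the environment to child $z$. On reaching a leaf, the environment pays a return drawn from the leaf's distribution and then idles.

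By the mixture identities, playing $p_j$ at every node $j$ gives the return law $P$, and playing $q_j$ gives $Q$. It remains to find a policy, distinct states $s^j$ and perturbations $\|\varepsilon^j\|\le\epsilon$ such that

$$\pi_\Theta(\cdot|s^j)=p_j,\qquad\pi_\Theta(\cdot|s^j+\varepsilon^j)=q_j.$$

*Case (a).* Center the generators as in Lemma 1, and ignore those with $\Delta_l=0$. Choose a unit vector $u$ with $\kappa(u)=\kappa$, and signs $\sigma_l$ with $\sigma_l\omega_l^\top u\ge0$. Let $|l,\pm\rangle$ be unit eigenvectors of $H_l$ with eigenvalues $\pm\sigma_l\Delta_l$.

Let $V_0$ prepare $(|1,+\rangle+|1,-\rangle)/\sqrt2$. Let $V_l$ map $|l,\pm\rangle$ to $|l+1,\pm\rangle$ for $1\le l<N$, and let $V_N$ be the identity. Then

$$|\psi(xu)\rangle=\big(e^{-i\kappa x}|N,+\rangle+e^{i\kappa x}|N,-\rangle\big)/\sqrt2.$$

Label the actions 0 and 1, and let $\mathcal P_0$ project onto $\psi(0)$. This gives $\pi_\Theta(1|xu)=\sin^2(\kappa x)$.

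Write $p_j(1)=\sin^2\alpha_j$ and $q_j(1)=\sin^2\beta_j$ with $\alpha_j,\beta_j\in[0,\pi/2]$. Then $|\alpha_j-\beta_j|=\angle(p_j,q_j)\le\kappa\epsilon$, so we may take

$$s^j=(\alpha_j+\pi j)\,u/\kappa,\qquad\varepsilon^j=(\beta_j-\alpha_j)\,u/\kappa.$$

*Case (b).* Write the state as $(x,y)$ and use the registers $\mathbb C^W\otimes\mathbb C^{|Y|}$. On the first register, apply $\exp(-iwy\,\mathrm{diag}(0,\dots,W-1))$ to the uniform superposition. At the points $y_j=2\pi j/(Ww)$ this produces orthonormal Fourier vectors $|\varphi_j\rangle$.

On the second register, a rotation prepares $\cos(\kappa'x)|0\rangle+\sin(\kappa'x)|1\rangle$. The bandwidth is at most $\kappa'+w(W-1)/2$, which is at most $\kappa$ for small $w>0$.

Let $\phi_j=\angle(p_j,q_j)$. Viewing $\sqrt{p_j}$ and $\sqrt{q_j}$ as unit vectors, write $\sqrt{q_j}=\cos\phi_j\sqrt{p_j}+\sin\phi_j\,e_j$ with a unit vector $e_j\perp\sqrt{p_j}$. Choose the final unitary so that

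$$|\varphi_j\rangle|0\rangle\mapsto|j\rangle|\sqrt{p_j}\rangle,\qquad|\varphi_j\rangle|1\rangle\mapsto|j\rangle|e_j\rangle,$$

and measure the second register. Then $s^j=(0,y_j)$ and $\varepsilon^j=(\phi_j/\kappa',0)$ have the required properties. ∎

**Corollary 1.** *Fix a budget with constant $c<1$ at bandwidth $\kappa$. Among all instances with $\kappa_*\le\kappa$ and a given finitely supported nominal law $P$, the infimum of $\tilde J$ is $R_c(P)$. If only the mean $J$ is given, the minimum is*

$$\sin^2\big(\max\{0,\ \arcsin\sqrt J-\arccos c\}\big).$$

*Proof.* Theorem 1 gives both lower bounds. The second is attained by Theorem 2(a) with Bernoulli laws.

For the first, let $Q_b(y)\propto P(y)(y+b)^{-2}$ and $\beta(b)=\mathrm{BC}(P,Q_b)$. Direct calculation gives

$$\beta(b)^2=\frac{\mathbb E[(G+b)^{-1}]^2}{\mathbb E[(G+b)^{-2}]},\qquad\mathbb E_{Q_b}[G+b]=\frac{\beta(b)^2}{\mathbb E[(G+b)^{-1}]}.$$

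The function $\beta$ is continuous and tends to 1 as $b\to\infty$. If $\beta(b)=c$ for some $b$, then $Q_b$ has mean at most $R_c(P)$.

Otherwise $\beta(b)>c$ for all $b$. Put $w=c^2/\beta(b)^2$ and $Q=wQ_b+(1-w)\delta_0$. Then $\mathrm{BC}(P,Q)\ge c$, and the mean of $Q$ is at most $c^2/\mathbb E[(G+b)^{-1}]\le R_c(P)+b$. Here $b$ can be taken arbitrarily small.

In both cases, mixing in an arbitrarily small multiple of $P$ makes the coefficient strictly larger than $c$, by concavity. Theorem 2(b) then realizes the pair. ∎

### 4.3 Random Noise and Policy Smoothing

Meyer et al. (2024) test their policies under Gaussian observation noise. For such noise the loss is of second order.

**Proposition 1.** *If the $\varepsilon_t$ are fresh independent copies of a zero-mean random vector $\varepsilon$, then $|\tilde J-J|\le T\,\mathbb E[\kappa(\varepsilon)^2]$. For $\varepsilon\sim\mathcal N(0,\sigma^2I)$, this is at most $T\sigma^2(\sum_j\Delta_j\|\omega_j\|)^2$.*

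*Proof.* By (3) and Taylor's theorem,

$$\big|\pi_\Theta(E|s+\varepsilon)-\pi_\Theta(E|s)-\varepsilon^\top\nabla_s\pi_\Theta(E|s)\big|\le\kappa(\varepsilon)^2.$$

The linear term has mean zero. The noise-averaged policy is therefore within $\mathbb E[\kappa(\varepsilon)^2]$ of $\pi_\Theta$ in total variation, and (6) applies. The Gaussian bound follows from Minkowski's inequality. ∎

The constant is sharp. In the environment at the end of Section 3, the policy $\pi_\Theta(1|s)=\sin^2(\kappa s)$ loses $T\kappa^2\sigma^2(1+o(1))$ as $\sigma\to0$.

Noise can also be injected deliberately. In that case it combines with the bandwidth as in the Fisher information inequality of Stam (1959).

**Proposition 2.** *For the smoothed policy $\mathbb E_\xi[\pi_\Theta(\cdot|s+\xi)]$ with $\xi\sim\mathcal N(0,\sigma^2I)$, Theorem 1(b) holds with $\kappa_*$ replaced by $\kappa_\sigma=\kappa_*/\sqrt{1+4\sigma^2\kappa_*^2}$.*

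*Proof.* The proof of Theorem 1 uses only the angle bound, so it suffices to establish that bound when $\kappa_\sigma\|u\|<\pi/2$. Let $\varphi$ be the density of $\xi$, and let $\zeta=1/(1+4\sigma^2\kappa_*^2)$. The smoothed action distributions at $s$ and $s+u$ are the marginals of the joint densities

$$\varphi(x)\,\pi_\Theta(a|s+x)\qquad\text{and}\qquad\varphi(x-(1-\zeta)u)\,\pi_\Theta(a|s+x+\zeta u).$$

Put $x_1=\zeta\kappa_*\|u\|$ and $x_2=(1-\zeta)\|u\|/(2\sigma)$, so that $x_1^2+x_2^2=\kappa_\sigma^2\|u\|^2$. The two Gaussian densities have coefficient $e^{-x_2^2/2}\ge\cos x_2$. By Lemma 1 and (10), the joint densities have coefficient at least $\cos x_1\cos x_2\ge\cos(\kappa_\sigma\|u\|)$. Taking marginals cannot decrease it. ∎

Consider a smoothed agent with success probability $p$ under the energy budget. Kumar et al. (2022) certify $\Phi(\Phi^{-1}(p)-B/\sigma)$, where $\Phi$ is the standard normal distribution function. This is optimal when nothing is known about the policy.

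For the same agent, Proposition 2 certifies $\sin^2(\arcsin\sqrt p-\kappa_\sigma B)$ as long as the argument is nonnegative. At $p=\frac12$, the two bounds decrease initially with slopes $1/(\sqrt{2\pi}\sigma)$ and $\kappa_\sigma$. Ours is thus strictly better for small $B$ whenever $\sigma\kappa_*<(2\pi-4)^{-1/2}\approx0.66$.

For any fixed $p<1$ and $B>0$, the smoothing bound tends to zero as $\sigma\to0$, while ours tends to (9). For strong smoothing their bound can be better, and one may use the larger of the two.

## 5 Generalization of QRL Policies

### 5.1 Generalization of Trained Policies

A *scenario* $z$ specifies an environment of horizon $T$ with states in a bounded set $\mathcal S\subset\mathbb R^n$. For example, scenarios may differ in their initial state. Let $V_z(\Theta)$ be the mean return in scenario $z$. For $m$ independent training scenarios drawn from a distribution $\mathcal D$, define

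$$\mathrm{gap}(\Theta)=\frac1m\sum_{i=1}^mV_{z_i}(\Theta)-\mathbb E_{z\sim\mathcal D}V_z(\Theta).$$

Let $\Pi_K$ contain all policies (1) with $\sup_{s\in\mathcal S}\kappa(s)\le K$. We place no restriction on the number of qubits or gates, and the frequencies may be trained. For the ansatz (5) on $[-1,1]^n$, the condition reads $\sum_i\kappa_i\le K$.

The upper bound below adapts the entropy estimates for band-limited functions of Kolmogorov and Tikhomirov (1959). The lower bound uses an interpolation argument; see Senge (2026) for a related one on single-qubit models with fixed frequencies.

**Theorem 3.** *(a) Let $d=\lfloor2eK+\log(TAm)\rfloor$ and $M=\binom{d+n}{n}$. With probability at least $1-\delta$, every policy in $\Pi_K$ satisfies*

$$|\mathrm{gap}(\Theta)|\le\frac2m+\sqrt{\frac{AM\log(4TAm)+\log(2/\delta)}{2m}}. \tag{11}$$

*(b) Let $\mathcal S=[-1,1]^n$, $A=2$ and $M_0=(1+\lfloor2K/(\pi n)\rfloor)^n$. There is a distribution $\mathcal D$ for which a maximizer of the training return over $\Pi_K$ satisfies*

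$$\mathbb E[\mathrm{gap}]\ge\tfrac12\,(1+3m/M_0)^{-1/2}.$$

*Proof.* (a) Put $\eta=1/(TAm)$, $\ell=\log(1/\eta)$ and $D=d+1\ge2eK+\ell$. Apply (3) along the segment from 0 to $s\in\mathcal S$. The Taylor polynomial of $\pi_\Theta(a|\cdot)$ at 0 of total degree $d$ has error at most

$$\frac{(2K)^D}{2\,D!}\le\frac12\Big(\frac{2eK}{D}\Big)^D\le\frac12\Big(1-\frac\ell D\Big)^D\le\frac\eta2.$$

Measure distances by the supremum over $\mathcal S\times\mathcal A$. The tuples of Taylor polynomials then lie in the ball of radius $3/2$ of a normed space of dimension at most $AM$.

If some policies are pairwise more than $2\eta$ apart, their polynomials are more than $\eta$ apart. By comparing volumes, there are at most $(1+3/\eta)^{AM}\le(4/\eta)^{AM}$ such policies. Fix a maximal family of this kind.

Every policy in $\Pi_K$ is within $2\eta$ of a member of the family, and hence within $A\eta$ in total variation at each state. By (6), their values differ by at most $TA\eta=1/m$ in every scenario. Their gaps therefore differ by at most $2/m$. Hoeffding's inequality and a union bound over the family give (11).

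(b) Let $r=1+\lfloor2K/(\pi n)\rfloor$. If $r\ge2$, give each coordinate $s_i$ a register $\mathbb C^r$ in uniform superposition. Encode $s_i$ with generator $\mathrm{diag}(0,\dots,r-1)$ and weight $\pi(r-1)/r$. Each coordinate contributes at most $\pi(r-1)/2\le K/n$ to the bandwidth on $\mathcal S$.

At the $M_0$ points of the grid $\{-1+2j/(r-1):0\le j<r\}^n$, the encoded states are orthonormal. A suitable measurement therefore realizes any assignment of actions to grid points. If $r=1$, use a single point and constant policies.

Let a scenario consist of a uniform grid point as initial state and an independent uniform bit. The return is 1 if the first action equals that bit, and 0 otherwise. Every policy has expected return $\frac12$.

Let $S_x$ be the number of training scenarios at grid point $x$ with bit 1, minus the number with bit 0. The majority policy maximizes the training return and has gap $\sum_x|S_x|/(2m)$. With $\lambda=m/M_0$, we have $\mathbb ES_x^2=\lambda$ and $\mathbb ES_x^4\le\lambda+3\lambda^2$. Hölder's inequality gives

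$$\mathbb E|S_x|\ge\frac{(\mathbb ES_x^2)^{3/2}}{(\mathbb ES_x^4)^{1/2}}\ge\frac{\lambda}{\sqrt{1+3\lambda}}.$$

Summing over the grid proves the claim. ∎

For fixed $n$ and two actions, the worst-case gap on the cube is thus of order $\min\{1,\sqrt{(1+K)^n/m}\}$, up to factors polylogarithmic in $T$ and $m$. By comparison, the supervised Lipschitz argument of Berberich et al. (2023) covers the data space, and optimizing its covering radius gives at best the rate $m^{-1/(n+2)}$.

The bound can be applied with the bandwidth found after training. To do so, round $K$ up to a positive integer and replace $\delta$ by $\delta/(K(K+1))$. Controlling the bandwidth therefore controls overfitting, however large the variational part of the circuit is.

### 5.2 Certified Curriculum Steps

The curriculum variant of RegQPG gradually enlarges the range of initial states. Theorem 1 bounds the risk of such a step, because a shifted initial state can be treated as an attack.

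**Corollary 2.** *Let $s_{t+1}=F(s_t,a_t,\xi_t)$, where the noise $\xi_t$ is exogenous and $F$ is $\rho$-Lipschitz in its first argument. Let $p$ be the probability that the episode from $s_0$ stays at distance more than $r\rho^t$ from the failure set for all $t\le T$. From any $s_0'$ with $\|s_0'-s_0\|\le r$, the episode is failure-free with probability at least*

$$\sin^2\Big(\max\Big\{0,\ \arcsin\sqrt p-\kappa_*r\Big(\sum_{t<T}\rho^{2t}\Big)^{1/2}\Big\}\Big).$$

*Proof.* Start the environment at $s_0$. Let the adversary simulate a second trajectory $s_t'$ from $s_0'$ with the same actions and noise, and choose $\varepsilon_t=s_t'-s_t$. Then $\|\varepsilon_t\|\le r\rho^t$.

Under this attack the agent observes $s_t'$, so $(s_t')$ has the law of the closed loop started at $s_0'$. Whenever $(s_t)$ keeps the stated margin, $(s_t')$ does not fail. Apply (9) to the indicator of the margin event, with the energy budget $B^2=r^2\sum_{t<T}\rho^{2t}$. If $\kappa_*B\ge\pi/2$, the claim is trivial. ∎

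For $\rho<1$, the subtracted angle is at most $\kappa_*r/\sqrt{1-\rho^2}$, whatever the horizon. The admissible enlargement $r$ can then be read off from episodes in the current range.

## 6 Discussion

We have determined what the encoding of a PQC policy guarantees about its return under observation attacks. The attainable return distributions form, up to its boundary, a ball in Bhattacharyya angle around the nominal distribution. This yields an optimal certificate, improves the horizon dependence from $T$ to $\sqrt T$, and leads to the objective (4). The same bandwidth governs generalization. To our knowledge, this characterization and the architecture-independent rate for trainable encodings are new.

The optimality statements are worst-case. They concern certificates based on the bandwidth and the nominal return law, and for returns with more than two values the extremal examples use more than two actions. A particular circuit or environment may be much more robust, which (7) captures only in part. Theorem 1 is also not a quantum advantage, since it holds for any policy with an angle bound. What the Born rule provides is such a bound without added noise, even for policies that are deterministic at some states.

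Theorem 3 is most useful for large circuits with low-dimensional states. For circuits with few parameters, counting gates gives smaller bounds. Corollary 2 is informative over long horizons only when the dynamics do not expand, so it does not explain the generalization observed on CartPole. Finally, we have neither run the objective (4) nor proved that training with it converges. An empirical comparison with RegQPG and an extension of Corollary 2 to unstable systems remain open.
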